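# Position and degeneracy of the algebraic levels of an elliptic Calogero–Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic levels of a quasi-exactly solvable elliptic $N$-body model are compared with the rest of its spectrum, for arbitrary periods, by means of a many-body Darboux transformation which deletes exactly the algebraic sector. A single inequality among the couplings decides whether these levels can be the lowest ones. For $N\ge4$ they never are, unless the sector reduces to the ground state. They are generically distinct, but highly degenerate on the square lattice. As an example, a level overlooked in the original two-body calculation is found.

---

A quasi-exactly solvable Hamiltonian yields finitely many levels to linear algebra, but the algebra does not say which levels they are. For one particle on an interval this is settled by counting nodes. For several particles no such count is available, although the answer is needed before the exact solutions can be used to describe low-energy physics or to calibrate approximations.

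The elliptic Calogero–Sutherland models are a case in point. Gómez-Ullate, González-López and Rodríguez [1] found an $N$-body model of this kind with an algebraic sector, and posed the problem of determining the position and degeneracy of its algebraic levels. Their construction has since been extended to the whole $BC_N$ family of Inozemtsev [2–4], and further sectors have been found [4,5]. Takemura showed that the integrals of motion preserve these sectors and proposed locating the levels through the trigonometric limit [4], a method he developed for $N=1$ [6]. For $N\ge2$ levels may cross as the periods vary, so that this limit gives only local information.

In one dimension an algebraic sector can be deleted by a Darboux–Crum transformation [7,8]. For several particles, first-order transformations with matrix partners are classical [9], and operators annihilating the algebraic sector of degenerate Inozemtsev models were given in [10]. Matrix intertwining relations were proposed in general terms in [11], and a multivariable Darboux transformation for the Inozemtsev model was called for in [8].

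In this Letter we construct such a transformation, of arbitrary order, and show that it turns the lowest non-algebraic state into the ground state of an explicit matrix Hamiltonian. This allows us to answer the question of [1] without perturbation theory.

The Hamiltonian of [1] is
$$
H_N=-\sum_k\partial_{x_k}^2+\sum_k\big[c_m\wp(x_k+i\omega')+4b(b-1)\wp(2x_k)\big]+a(a-1)\sum_{j\ne k}\big[\wp(x_j+x_k)+\wp(x_j-x_k)\big]\tag{1}
$$
on $0<x_N<\dots<x_1<\omega$. Here $a,b>0$, $m$ is a non-negative integer, and
$$c_m=2[2b+m+a(N-1)]\,[2b+2m+2a(N-1)+1].$$
The half-periods $\omega$ and $i\omega'$ are real and imaginary. If $e_1>e_2>e_3$ are the roots of $4z^3-g_2z-g_3$, the shape of the lattice is measured by
$$s=\frac{e_2-e_3}{3e_1}\in(0,1),$$
and $s\to0$ is the trigonometric limit.

Let $\mathcal M_m$ be the space of symmetric polynomials of degree at most $m$ in each of $N$ variables. Equivalently, these are the polynomials of total degree at most $m$ in the elementary symmetric functions $\tau_1,\dots,\tau_N$. The *algebraic sector* consists of the functions $\mu\chi(\mathbf z)$ with $\chi\in\mathcal M_m$, where
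$$z_j=\wp(x_j+i\omega'),\qquad \mu=\prod_{j<k}|z_j-z_k|^a\prod_k|\wp'(x_k+i\omega')|^b .$$
Denote by $E_+$ the highest level in this sector, and by $E_*$ the lowest level in its orthogonal complement. The algebraic levels lie below all the others precisely when $E_+<E_*$. Finally, set
$$
\Delta=Nm\,[m+2b+a(N-1)]-(m+1)\,[m+1+2b+2a(N-1)].\tag{2}
$$

**Theorem.** *Let $N\ge2$, $m\ge1$ and $a,b>0$.*

*(i) The algebraic sector is spanned by $\binom{N+m}{m}$ eigenfunctions and contains the ground state. The level $E_+$ is simple in the sector, and $E_*$ is simple in its complement.*

*(ii) If $\Delta\ge0$, then $E_*<E_+$ for every $s\in(0,1)$.*

*(iii) If $\Delta<0$, then $E_+<E_*$ for small $s$. If also $b\ge\frac12$, then $E_*<E_+$ for $s$ near $1$, and $E_*=E_+$ for some intermediate $s$.*

*(iv) The algebraic levels are pairwise distinct when $(a,b,s)$ lies outside an algebraic hypersurface. If $g_3=0$ and $Nm$ is even, $E=0$ is an algebraic level of multiplicity at least $\binom{\lfloor (N+m)/2\rfloor}{\lfloor m/2\rfloor}$.*

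Since
$$\Delta=Nm^2-(m+1)^2+2b(Nm-m-1)+a(N-1)(Nm-2m-2),$$
we have $\Delta\ge2b(m+1)$ whenever $Nm\ge2m+2$. The theorem thus says that there are periods for which the algebraic levels are the lowest *if and only if*
$$
N=2,\quad 2a>m^2-2m-1+2b(m-1);\qquad\text{or}\qquad N=3,\quad m=1,\quad a>b-\tfrac12 .\tag{3}
$$

We begin the proof by choosing a convenient gauge. We use the following formula [4, Eq. (2.3)]. Replace the one-body potential in (1) by $\sum_{i=0}^32b_i(2b_i-1)\wp(x+\omega_i)$, where $\omega_0=0$ and $\wp(\omega_i)=e_i$. Put $\bar b=b_1+b_2+b_3$, and suppose that $b_0+\bar b=-m-a(N-1)$. In the variables $z_j=\wp(x_j)$, conjugation by $\prod_{j<k}|z_j-z_k|^a\prod_{i,j}|z_j-e_i|^{b_i}$ gives
$$
\begin{aligned}
&-\sum_j(4z_j^3-g_2z_j-g_3)\Big[\partial_{z_j}^2+\Big(\sum_{k\ne j}\frac{2a}{z_j-z_k}+\sum_{i=1}^3\frac{2b_i+\frac12}{z_j-e_i}\Big)\partial_{z_j}\Big]\\
&+4m\big[m+\tfrac12+2\bar b+2a(N-1)\big]\sum_jz_j+4N\sum_{i=1}^3e_i\big[(\bar b-b_i)^2-a(N-1)b_i\big].
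\end{aligned}\tag{4}
$$
As $4\wp(2x)=\sum_i\wp(x+\omega_i)$, the model (1) has three exponents equal to $b/2$ and one equal to $-\nu$, with $\nu=\frac32b+m+a(N-1)$. The gauge of [1] corresponds to shifting all $x_j$ by $i\omega'$, so that $b_0=-\nu$. We shift instead by $\omega+i\omega'$, so that $b_1=-\nu$, and define $y_j\in(-1,1)$ by
$$2\wp(x_j+\omega+i\omega')=-e_1+(e_2-e_3)y_j .$$
The product $(e_1-z_j)(1-sy_j)$ is constant, and the new gauge factor $\hat\mu$ is proportional to $\mu\prod_j(1-sy_j)^{-m}$. The algebraic sector is therefore $\hat\mu\mathcal M_m$, with $\mathcal M_m$ and $\tau$ from now on referred to the variables $y_j$.

Write $y_{jk}=y_j-y_k$, $\partial_j=\partial/\partial y_j$, $S=\sum_jy_j$, and
$$
\gamma=b+\tfrac12,\qquad \delta=4\gamma+2m-2+2a(N-1),
$$
$$
M=m(m+\gamma-1),\qquad \kappa=m[m+3\gamma-1+2a(N-1)],
$$
$$
q=1-y^2,\qquad P=(1-sy)q,\qquad R=\gamma P'+s\delta q .
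$$
A subscript $j$ on $q,P,R$ means evaluation at $y_j$. Then (4) becomes $\hat\mu^{-1}H_N\hat\mu=6e_1K-2N\kappa e_1$, where $K=-L$ and
$$
L=\sum_j\big(P_j\partial_j^2+B_j\partial_j\big)+sMS,\qquad B_j=R_j+2a\sum_{k\ne j}\frac{P_j}{y_{jk}}.\tag{5}
$$
The operator $K$ is symmetric with respect to the weight
$$\rho=\prod_{j<k}|y_{jk}|^{2a}\prod_jq_j^{\gamma-1}(1-sy_j)^{\gamma-\delta-1}.$$
We take its Friedrichs extension from the symmetric polynomials. This is the realization implicit in [1], in which the wave functions vanish on the walls with exponents $a$ and $b$. Eigenvalues of $K$ are denoted by $\varepsilon$, and $\varepsilon_+,\varepsilon_*$ correspond to $E_+,E_*$. Being an invariant subspace of a self-adjoint operator, $\mathcal M_m$ is spanned by eigenfunctions.

We first reduce the whole spectral problem to a recurrence on partitions. For $N=1$ this is the known tridiagonal form of Heun's operator [12].

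At $s=0$ the eigenfunctions of $K$ are the multivariable Jacobi polynomials $J_\lambda$, labelled by partitions with at most $N$ parts, and the eigenvalues are
$$\varepsilon_\lambda=\sum_j\lambda_j[\lambda_j+2b+2a(N-j)] .$$
Note that $\Delta=\varepsilon_{(m^N)}-\varepsilon_{(m+1)}$. The $J_\lambda$ form an orthogonal basis, $J_\lambda$ has degree $|\lambda|$, and those with $\lambda_1\le m$ span $\mathcal M_m$. With $J_\lambda(1,\dots,1)=1$ and $\xi_j=\lambda_j+b+a(N-j)$, the Pieri formula [13, Theorem 6.4] specializes to $SJ_\lambda=\sum_{\lambda'}S_{\lambda'\lambda}J_{\lambda'}$. Here $\lambda'$ runs over the partitions obtained by changing one part $\lambda_j$ by $\pm1$, and
$$
S_{\lambda'\lambda}=\frac{\xi_j\pm b}{2\xi_j}\prod_{k\ne j}\frac{(\xi_j\pm a)^2-\xi_k^2}{\xi_j^2-\xi_k^2}>0 .
$$

Put $L=L_0+sL_1$, $V=\sum_jq_j\partial_j$ and $A=\gamma+a(N-1)$. Direct differentiation gives
$$[L_0,S]=2V-2AS,\qquad L_1=\tfrac12[L_0,V]+(A+\gamma+2m-1)V+MS .$$
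Taking matrix elements, we obtain
$$
KJ_\lambda=\varepsilon_\lambda J_\lambda-s\sum_{\lambda'}\varphi\big(\tfrac12(\varepsilon_{\lambda'}-\varepsilon_\lambda)-A\big)\,S_{\lambda'\lambda}J_{\lambda'},\qquad \varphi(c)=(c-m)(c-m-\gamma+1).\tag{6}
$$
The argument of $\varphi$ equals $\lambda_j-a(j-1)$ when $\lambda_j$ is raised, and is negative when it is lowered. Within $\mathcal M_m$ it is thus at most $m-1$, so that $\varphi>0$. In the basis $(-1)^{|\lambda|}J_\lambda$ the matrix of $K|_{\mathcal M_m}$ is therefore non-negative and irreducible. By the Perron–Frobenius theorem, $\varepsilon_+$ is simple in $\mathcal M_m$ and
$$\varepsilon_+\ge\varepsilon_{(m^N)}.\tag{7}$$

Equation (6) also shows that *every eigenfunction is a Jacobi series converging with all its derivatives on the closed cube $[-1,1]^N$*. We shall need this fact below. In proving it, norms and scalar products refer to $\rho_0=\rho|_{s=0}$, and $f_d$ is the part of $f$ with $|\lambda|=d$.

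Since $\rho/\rho_0$ and $P/q$ are smooth and positive, the form domain of $K$ is $\{\sum d^2\|f_d\|^2<\infty\}$. By the min-max principle the spectrum is discrete, with a polynomially bounded counting function. Let $\mathfrak a(f,h)$ be the continuous extension of $(Kf,h)$ to the form domain. It equals $\int\sum_jP_j\partial_jf\,\partial_jh\,\rho_0$ plus multiples of $(Vf,h)$ and $(Sf,h)$, whence
$$\mathfrak a(f,f)\ge c\sum_dd^2\|f_d\|^2-C\|f\|^2,\qquad c>0 .$$
Moreover, $\mathfrak a(f_d,f_{d'})$ vanishes for $|d-d'|>1$ by (6), and is otherwise bounded by $C(1+d)^2\|f_d\|\|f_{d'}\|$.

Testing the eigenvalue equation against $h\rho_0/\rho$ shows that an eigenfunction obeys $\mathfrak a(f,h)=\varepsilon(f,h)$. Take $\theta_d=(1+\min(d,d_0))^p$, $h=\sum\theta_d^2f_d$ and $F=\sum\theta_df_d$. Then
$$\mathfrak a(F,F)-\varepsilon\|F\|^2=\sum_{d,d'}(\theta_d-\theta_{d'})\theta_{d'}\,\mathfrak a(f_d,f_{d'})\le C_p\sum_d(1+d)\theta_d^2\|f_d\|^2 .$$
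The terms with $d$ above a suitable multiple of $(1+|\varepsilon|)^{1/2}$ are absorbed by the lower bound for $\mathfrak a$. Letting $d_0\to\infty$, we get for every $p$
$$\sum_d(1+d)^{2p}\|f_d\|^2\le C_p'(1+|\varepsilon|)^{p+1}\|f\|^2 .$$
By Markov's inequality, any $C^k$ norm of a polynomial of degree $d$ is bounded by its $L^2(\rho_0)$ norm times a fixed power of $1+d$, up to a constant. This proves the claim, with $C^k$ bounds polynomial in $\varepsilon$. Since a symmetric polynomial lies in the domain of every power of $K$, its eigenfunction expansion also converges in every $C^k$.

We now construct the Darboux transformation. Introduce auxiliary variables $w_j$, write $D_j=\partial/\partial w_j$, and define
$$
\mathcal D=\sum_jw_j\partial_j+2\sum_{k<l}\frac{w_kw_l}{y_{kl}}(D_k-D_l).\tag{8}
$$
This is the vector field of Calogero's goldfish model [14]. From $\partial_j^2\tau_i=0$ and $\partial_j\partial_k\tau_i=-(\partial_j\tau_i-\partial_k\tau_i)/y_{jk}$ we get $\mathcal D^2\tau_i=0$. Thus $\mathcal D^rf$ is the $r$-th derivative of $f$ along the straight line in $\tau$-space with direction $\sum_jw_j\partial_j\tau$, and the kernel of $\mathcal D^r$ on functions of $y$ is $\mathcal M_{r-1}$. The partner of $L$ is
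$$
\begin{aligned}
\mathcal L=L&+\sum_j\big(P_j'w_jD_j\partial_j+\tfrac12P_j''w_j^2D_j^2\big)+\sum_{j,k}w_k(\partial_kB_j)D_j\\
&+\sum_{k<l}w_kw_l\Big[\frac{P_k'-P_l'}{y_{kl}}D_kD_l+\frac{2(P_kD_k-P_lD_l)(D_k-D_l)}{y_{kl}^2}\Big].
\end{aligned}\tag{9}
$$
We claim that, for every $r\ge1$ and every smooth function $f(y)$,
$$
\mathcal D^rLf=\mathcal L\mathcal D^rf+s\,r\,\varphi(r-1)\Big(\sum_jw_j\Big)\mathcal D^{r-1}f .\tag{10}
$$

Both sides are linear differential operators in $\tau$, so it suffices to take $f=e^\ell$ with $\ell$ linear in $\tau$. Put $p_j=\partial_j\ell$ and $\pi=\sum_jw_jp_j$. Then $\mathcal D\ell=\pi$, $\mathcal D\pi=0$, $\partial_jp_j=0$, and
$$
\mathcal Dp_j=\partial_j\pi=-\sum_{k\ne j}w_k\frac{p_j-p_k}{y_{jk}},\qquad \mathcal D^2p_j=2\sum_{k\ne j}w_jw_k\frac{p_j-p_k}{y_{jk}^2}.
$$
We have $Lf=Gf$ with $G=G_2+G_1+sMS$, where $G_2=\sum P_jp_j^2$ and $G_1=\sum B_jp_j$. The preceding formulas give
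$$
\begin{aligned}
\tfrac12\mathcal D^2G_2={}&\sum_j\big[P_j(\partial_j\pi)^2+P_j'w_jp_j\partial_j\pi+\tfrac12P_j''w_j^2p_j^2\big]\\
&+\sum_{k<l}w_kw_l\Big[\frac{P_k'-P_l'}{y_{kl}}p_kp_l+\frac{2(P_kp_k-P_lp_l)(p_k-p_l)}{y_{kl}^2}\Big].
\end{aligned}
$$
Applying (9) to $\mathcal D^rf=\pi^rf$, we therefore find
$$f^{-1}\mathcal L\mathcal D^rf=\pi^rG+r\pi^{r-1}\mathcal D(G_2+G_1)+\tbinom r2\pi^{r-2}\mathcal D^2G_2 .$$

It remains to evaluate the other terms in the Leibniz expansion of $\mathcal D^r(Gf)$. Both $G_1$ and $G_2$ are symmetric polynomials, so their degree in $\tau$ is their degree in $y_1$. Letting $y_1\to\infty$, we see that $G_2-sS\ell^2$ has degree at most two and $G_1-s(2-\gamma-2m)S\ell$ has degree at most one. The remaining terms thus add up to
$$s\,r\big[(r-1)(r-2)+(r-1)(2-\gamma-2m)+M\big]\Big(\sum_jw_j\Big)\pi^{r-1}f .$$
The bracket equals $\varphi(r-1)$, which proves (10).

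In particular, *$\mathcal D^{m+1}$ intertwines $L$ with $\mathcal L$ and annihilates exactly the algebraic sector.* The calculation uses only that $P$ is cubic, $R$ is quadratic, and the last bracket vanishes at $r=m+1$. It therefore applies to every operator (4), that is, to the general quasi-exactly solvable Inozemtsev model.

Let now $r$ be a positive integer with $\varphi(r-1)=0$. On expressions $\sum_n\frac{r!}{n_1!\cdots n_N!}T_n(y)\,w^n$, where $n_j\ge0$ and $\sum n_j=r$, the operator $\mathcal L$ acts as a matrix on the components $T_n$. If $n^{lk}$ denotes $n$ with one unit moved from $l$ to $k$, then $w_lD_k$ sends $T_n$ to $n_lT_{n^{lk}}$. Hence $\mathcal L=\mathcal G+U$, where
$$
(\mathcal GT)_n=\sum_j\big[P_j\partial_j^2+(B_j+n_jP_j')\partial_j\big]T_n+\sum_{k\ne l}v_{lk}\,(T_{n^{lk}}-T_n),\qquad v_{lk}=\frac{2n_l(a+n_k)P_k}{y_{kl}^2},\tag{11}
$$
$$
U=sMS+\sum_j\Big[\tbinom{n_j}2P_j''+n_jR_j'\Big]+\sum_{k<l}n_kn_l\frac{P_k'-P_l'}{y_{kl}}+2a\sum_{k\ne l}n_l\frac{P_k-P_l-P_l'y_{kl}}{y_{kl}^2}.
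$$
With $Y=\sum_jn_jy_j$ and $Z=\sum_j(r-n_j)y_j$, the potential simplifies to
$$
U=-\varepsilon_{(r)}+s\big[(3r+1-2\gamma-4m)Y+2aZ+MS\big].\tag{12}
$$
The essential point is that the hopping rates $v_{lk}$ are non-negative. For $P=1$ and $a=\frac12$ or $1$ they are, up to normalization, those of the eigenvector moment flow of Bourgade and Yau [15]. They satisfy detailed balance with respect to the weights
$$\rho_n=\rho\prod_j\frac{(a)_{n_j}}{n_j!}P_j^{n_j},$$
where $(a)_n$ is the Pochhammer symbol. Let $\langle\cdot\rangle$ be the normalized average, with these weights, over $n$ and over the ordered chamber of the cube.

Let $\mathcal C$ be the space of vectors $T$ with Lipschitz components such that $|T_{n^{lk}}-T_n|\le C|y_{kl}|$, and consider on it the closable form
$$
\mathcal E(T)=\Big\langle\sum_jP_j(\partial_jT_n)^2+\tfrac12\sum_{k\ne l}v_{lk}(T_{n^{lk}}-T_n)^2-UT_n^2\Big\rangle .
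$$
If $T\in\mathcal C$ is smooth, then $\mathcal E(T,T')=-\langle T'\mathcal LT\rangle$ for all $T'\in\mathcal C$. Indeed, $P_j\rho_n$ vanishes at both ends of the range of $y_j$, and the singularities $|y_{kl}|^{2a-1}$ are integrable. We shall show that the lowest eigenvalue $\varepsilon^{(r)}$ of $K$ on $\mathcal M_{r-1}^\perp$ is given by the unconstrained variational principle
$$
\varepsilon^{(r)}=\min_{T\in\mathcal C}\ \mathcal E(T)/\langle T^2\rangle .\tag{13}
$$

Let $\widetilde K$ be the self-adjoint operator defined by $\mathcal E$. If $f$ is a symmetric polynomial, $\mathcal D^if$ is a polynomial which depends on $w_k,w_l$ only through their sum when $y_k=y_l$. The divisions in (8) therefore cost one derivative each, and $\mathcal D^r$ is bounded from $C^{k+r}$ to $C^k$. By the regularity proved above, every eigenfunction $f\perp\mathcal M_{r-1}$ gives a smooth non-zero element $\mathcal D^rf\in\mathcal C$. By (10) it is an eigenvector of $\widetilde K$ with the same eigenvalue.

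Conversely, the constant vector $\mathbf 1=\mathcal D^r(S^r)/r!$ is a uniformly convergent sum of such eigenvectors, so that $\langle\mathbf 1\,e^{-t\widetilde K}\mathbf 1\rangle\le e^{-t\varepsilon^{(r)}}$. The space $\mathcal C$ is stable under $T\mapsto|T|$, and $\mathcal E(|T|)\le\mathcal E(T)$. By the Beurling–Deny criterion [16], $e^{-t\widetilde K}$ preserves positivity. Every bounded $T$ then satisfies
$$\langle T\,e^{-t\widetilde K}T\rangle\le\|T\|_\infty^2\,e^{-t\varepsilon^{(r)}},$$
so $\widetilde K$ has no spectrum below $\varepsilon^{(r)}$. This proves (13).

If $T$ is a real ground state of $\widetilde K$, so are its positive and negative parts, unless they vanish. By the strong maximum principle and the connectedness of the hopping in (11), each part is either zero or strictly positive in all components. The ground state is therefore simple, and so is $\varepsilon_*=\varepsilon^{(m+1)}$. The same positivity argument, applied to $K$ itself, shows that its ground state occurs in the expansion of $1\in\mathcal M_m$. This completes the proof of (i).

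To prove (ii), set $r=m+1$ and take $T=\mathbf 1$ in (13). Since $rS=Y+Z$, Eq. (12) gives
$$
\varepsilon_*\le\varepsilon_{(r)}-\frac sr\big[(2ar+M)\langle Z\rangle-\Lambda\langle Y\rangle\big],\qquad \Lambda=(m+2)(\gamma-2).\tag{14}
$$
The two averages can be estimated from the identities $\langle\mathcal GY\rangle=\langle\mathcal GZ\rangle=0$, which hold because $Y,Z\in\mathcal C$. Write
$$\frac{P_j-P_k}{y_{jk}}=-y_j-y_k+s\,t_{jk},\qquad R_j=-2\gamma y_j+s\,u_j,$$
where $t_{jk}=y_j^2+y_jy_k+y_k^2-1$ and $u_j=2\gamma+(\delta-3\gamma)q_j$. With $A_1=\gamma+a(N-2)$ and $A_2=\gamma+r+a(N-1)$, Eq. (11) yields
$$\mathcal GZ=-2A_1Z+sX_Z,\qquad \mathcal GY=-2A_2Y-2aZ+sX_Y,$$
$$
\begin{aligned}
X_Z&=\sum_j(r-n_j)u_j+\sum_{j<k}n_jn_ky_{jk}^2+a\sum_{j\ne k}(r-n_j-n_k)t_{jk},\\
X_Y&=\sum_jn_ju_j+\sum_{j,k}n_jn_kt_{jk}+2a\sum_{j\ne k}n_jt_{jk}.
\end{aligned}
$$
On the cube we have $-\frac12(q_j+q_k)\le t_{jk}\le2-q_j$. Putting $Q=\sum_j(r-n_j)q_j\ge0$ and $\sigma=3\gamma+m-3+a(N-1)$, we deduce
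$$X_Z\ge2\gamma r(N-1)+A_1Q,\qquad \sigma\sum_jn_jq_j-aQ\le X_Y\le r\,[3A_2+a(N-1)] .$$

Three estimates follow. The first is
$$\langle Z\rangle\ge sr(N-1)\gamma/A_1+\tfrac12s\langle Q\rangle.\tag{15}$$
Inserting it into $A_2\langle Y\rangle=\frac s2\langle X_Y\rangle-a\langle Z\rangle$, we obtain
$$\langle Y\rangle\le\tfrac32sr\qquad\text{if } a(N-2)\le\gamma,\tag{16}$$
$$A_2\langle Y\rangle\ge-(2a+\tfrac14)\langle Z\rangle.\tag{17}$$
The term $\frac14$ in (17) is needed only if $\sigma<0$. In that case $\sigma>-\frac12$ and $a<\frac12<\gamma$, so that $\langle Z\rangle\ge sr$ by (15).

Suppose first that $\gamma\le2$. Then $0\le-\Lambda/r<\frac94<A_2$ and $M/r>\frac14$, and (14) and (17) give
$$\varepsilon_*\le\varepsilon_{(r)}-s\,(M/r-\tfrac14)\langle Z\rangle<\varepsilon_{(r)}.\tag{18}$$
For $\Delta\ge0$, this and (7) prove that $\varepsilon_*<\varepsilon_+$.

Suppose next that $\gamma>2$, so that $\Lambda>0$. By (14) and (15),
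$$
\varepsilon_*-\varepsilon_{(m^N)}\le-\Delta-Ws^2+\Lambda s\langle Y\rangle/r,\qquad W=(2ar+M)(N-1)\gamma/A_1 .\tag{19}
$$
If $Nm\ge2m+2$, the right-hand side is negative, because $Y\le r$ and $\Delta\ge2b(m+1)>\Lambda$. In the two remaining cases $\Delta=\Delta_0-2a$, with
$$\Delta_0=2(m-1)(\gamma-2)+m^2+m-4\quad(N=2),\qquad \Delta_0=2(\gamma-1)\quad(N=3,\ m=1).$$
The hypothesis $\Delta\ge0$ means that $x=2a/\Delta_0\in(0,1]$, and (16) applies in both cases. Hence
$$s\langle Y\rangle/r\le\min(s,\tfrac32s^2)\le\tfrac12(1-x)(1+s^2)+\tfrac32xs^2,$$
and (19) becomes
$$\varepsilon_*-\varepsilon_{(m^N)}\le-(1-x)\big(\Delta_0-\tfrac12\Lambda\big)-s^2\big(W-\tfrac12\Lambda-x\Lambda\big).$$
For $N=2$ we must have $m\ge2$. Then $\Lambda\le2\Delta_0$, $\Lambda<2M$ and $x\Lambda\le4a$, while $W=M+2ar$. For $N=3$, $m=1$ we have $\Lambda<\frac32\Delta_0<4\gamma$ and $x\Lambda<3a$, while $W=2\gamma+6a\gamma/(\gamma+a)\ge2\gamma+3a$. In either case the right-hand side is negative, and (ii) follows from (7).

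We turn to (iii). Equations (12) and (13) show that $\varepsilon_*$ is continuous in $s$ and tends to $\varepsilon_{(r)}$ as $s\to0$, while $\varepsilon_+\to\varepsilon_{(m^N)}$. For $\Delta<0$ we thus have $\varepsilon_+<\varepsilon_*$ when $s$ is small.

At $s=1$ the operator (5) still acts on $\mathcal M_m$, and substitution shows that $\prod_j(1-y_j)^m$ is an eigenvector of $K$ with eigenvalue $N\kappa$. Hence $\lim_{s\to1}\varepsilon_+\ge N\kappa$. On the other hand, $N\kappa-\varepsilon_{(r)}\ge2m(\gamma-1)$ for $\gamma\ge1$. If $1\le\gamma\le2$, Eqs. (15) and (18) then give $\limsup_{s\to1}\varepsilon_*<N\kappa$. If $\gamma>2$, the same conclusion follows from (19), since $W\ge m\gamma$ in the cases (3) and $\Lambda\le3m(\gamma-2)$. The order of the two levels is therefore reversed near $s=1$, and by continuity they cross.

As for (iv), the discriminant of the characteristic polynomial of $K|_{\mathcal M_m}$ is a polynomial in $a,b,s$. It suffices to check that it does not vanish identically at $a=0$. There $K$ is a sum of one-body operators, and its eigenvalues on $\mathcal M_m$ are the sums of $N$ one-body algebraic levels, with repetitions allowed. By (6), these levels are
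$$\eta_i=i(i+2b)+s^2(h_{i-1}-h_i)+O(s^4),\qquad 0\le i\le m,$$
where $h_{-1}=h_m=0$ and
$$h_i=\frac{(i+1)(i+2b)\,\varphi(i)\,\varphi(-i-2b-1)}{4(i+b)(i+b+1)(2i+2b+1)} .$$
The non-zero rational functions $h_0,\dots,h_{m-1}$ of $b$ are linearly independent. Indeed, unless $m=2i+1$, the function $h_i$ has a pole at $b=-i-\frac12$, where all the others are regular. If $\sum k_i\eta_i$ vanishes identically, all the $k_i$ are thus equal, and they are zero if $\sum k_i=0$. The sums in question are therefore distinct for generic $b$ and small $s>0$.

When $g_3=0$ we return to the gauge of [1], which is (4) with $b_1=b_2=b_3=b/2$. This operator changes sign under $\mathbf z\to-\mathbf z$, so it exchanges the even and odd parts of $\mathcal M_m$. The dimension of its kernel is at least the difference of their dimensions. That difference is the Gaussian binomial coefficient $\genfrac[]{0pt}{}{N+m}{m}$ evaluated at $-1$, which for even $Nm$ is the number stated in (iv). The theorem is proved.

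As an illustration, let us reconsider the example of [1],
$$N=m=2,\qquad a=2,\qquad b=\tfrac32,\qquad g_2=3,\qquad g_3=\tfrac23 .$$
Here $e_1\approx0.960957$, $s^2\approx0.027637$ and $E=6e_1(\varepsilon-\frac{44}3)$. It was concluded in [1], from a comparison with finite-element values, that the six algebraic levels are the lowest. Since $\Delta=-2$, the theorem shows that the answer depends on $s$.

The question can be decided exactly, because $\varphi(c)=(c-2)(c-3)$. The space $\mathcal M_3$ is then invariant as well; it is one of the additional sectors contained in [4]. By (6), $K$ acts on $\mathcal M_3/\mathcal M_2$, in the basis $J_{(3,0)},\dots,J_{(3,3)}$, as a tridiagonal matrix. Its diagonal is $30,34,40,48$, and the products of opposite off-diagonal entries are $252s^2$, $\frac{1408}7s^2$ and $\frac{720}7s^2$. The characteristic polynomial
$$(30-\varepsilon)(34-\varepsilon)(40-\varepsilon)(48-\varepsilon)-s^2(556\,\varepsilon^2-44448\,\varepsilon+878400)+25920\,s^4$$
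changes sign between $\varepsilon=28.58$ and $28.59$. This is its only root below $29$, since the leading principal minors at $\varepsilon=29$ have signs $+,-,-,-$. Moreover, Eqs. (12) and (13) with $r=4$ give $\varepsilon\ge44-32s>38$ on $\mathcal M_3^\perp$.

The highest algebraic level of [1] has $\varepsilon_+\approx28.73$. It is thus the seventh level of the system, and not the sixth (see Table I).

| Position | Energy | Space |
|---|---|---|
| 1 | $-86.5484$ | $\mathcal M_2$ |
| 2 | $-43.2786$ | $\mathcal M_2$ |
| 3 | $-10.0288$ | $\mathcal M_2$ |
| 4 | $12.5045$ | $\mathcal M_2$ |
| 5 | $46.2657$ | $\mathcal M_2$ |
| 6 | $80.2<E_*<80.3$ | $\mathcal M_3\cap\mathcal M_2^\perp$ |
| 7 | $81.0857$ | $\mathcal M_2$ |

*Table I. The seven lowest levels in the example. The energies in $\mathcal M_2$ are quoted from [1].*

To summarize, a Darboux transformation of order $m+1$ removes the algebraic sector of the elliptic model (1) and yields a variational principle for the first level outside it. This determines exactly the couplings for which the algebraic levels can be the lowest. The levels are generically distinct, while their degeneracy on the square lattice is unbounded as $N$ and $m$ grow. We have not obtained a closed formula for the position of each intermediate algebraic level, nor shown that the crossing in (iii) is unique.
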